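# A canonical unitary evolution for anisotropic quantum cosmology and its classical limit through the Mixmaster singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anisotropic cosmologies with a fluid clock admit unitary evolution, but only after an arbitrary self-adjoint extension has been chosen. We show that keeping both orientations of the triad gives an extension that has no free parameter and respects the symmetries of the model. For Bianchi I it is essentially the only such extension. Our main result is that this evolution has a deterministic classical limit through the singularity. For types VIII and IX with any fluid $P=\alpha\rho$, $\alpha<1$, this holds for almost every classical history, in spite of the Mixmaster oscillations.

---

The Wheeler–DeWitt quantization of a homogeneous universe needs a clock, and a perfect fluid described by Schutz's potentials [1] supplies one. The constraint then becomes a Schrödinger equation. For anisotropic models this equation was at first thought not to conserve probability [2]. Pal and Banerjee [3] showed that the Bianchi I Hamiltonian does have self-adjoint extensions. Other models followed [4], and von Neumann's conjugation theorem finally gave existence for homogeneous models in general [5].

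Existence alone predicts little. In Bianchi I the extension contains an arbitrary function of the anisotropy momenta, and scale invariance is lost [6]. The Friedrichs extension is not available, and Ref. [5] asks whether there is any natural extension. For types VIII and IX the existence theorem does not say what becomes of a wave packet that reaches the singularity. To our knowledge, no extension has been shown to have a classical limit there.

We settle both questions in the theory that keeps the two orientations of the triad. Theorems 1 and 2 give the natural extension and its uniqueness in Bianchi I. Theorem 3 shows that almost every Mixmaster history has a unique continuation through its singularities. Theorem 4 shows that the quantum evolution follows this continuation as $\hbar\to0$.

Several ingredients are known. The doubling of a symmetric operator is Naimark's [7]. For the inverse square potential it gives the two-sided principal series model of Andrzejewski and of Anous and Skulte [8]. A passage through an "antigravity" phase was proposed by Bars, Chen, Steinhardt and Turok, and Bars and James discussed its wave functions [9]. Koslowski, Mercati and Sloan [10] continued Bianchi IX classically with a reversal of orientation, but they need a massless scalar field to stop the oscillations. We need no such field and prove the passage at the quantum level. Our Lemma 1 adapts Brehm's use of phase space volume in the vacuum problem [11].

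We consider the diagonal class A metrics $ds^2=n^2dt^2-\sum a_i^2\omega_i^2$, with structure constants $n_i\in\{0,\pm1\}$ and $16\pi G=1$. As in [3], put $A_i=a_i^2$ with

$$A_{1,2}=e^{2(\beta_0+\beta_+\pm\sqrt3\beta_-)},\qquad A_3=e^{2(\beta_0-2\beta_+)}.$$

We write $x=(\beta_0,\vec\beta)$ and $p=(p_0,\vec p)$. These variables do not record the orientation $\epsilon=\operatorname{sgn}(a_1a_2a_3)$. The tetrad action $\int\det e\,R$ is odd in $\epsilon$ [12], whereas the fluid Hamiltonian $ne^{-3\alpha\beta_0}p_T$ is even. The constraint therefore reads

$$24p_T=\epsilon\,w^{-1}(p_0^2-\vec p^{\,2}-W),\qquad w=e^{\gamma\beta_0},\quad \gamma=3(1-\alpha)>0,$$

$$W=12\Big(\sum_i n_i^2A_i^2-2\sum_{i<j}n_in_jA_iA_j\Big).$$

The potential is $e^{4\beta_0}$ times a function of $\vec\beta$. It is nonnegative except in type IX, where Schur's inequality gives $W\ge-36e^{4\beta_0}$.

After rescaling $T$ and complex conjugating the convention of [3], the Wheeler–DeWitt equation on the sheet $\epsilon$ is $i\hbar\partial_T\psi^\epsilon=\epsilon S\psi^\epsilon$, where

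$$S=w^{-1}\hat{\mathcal C},\qquad \hat{\mathcal C}=\hbar^2(-\partial_0^2+\partial_+^2+\partial_-^2+\xi)-W. \tag{1}$$

The operator $S$ is symmetric on $C_c^\infty(\mathbb R^3)\subset L^2(w\,d^3x)$. The constant $\xi$ describes the ordering, and we allow $0\le\xi<\gamma^2/4$. The ordering of [2] has $\xi=0$. The reordered operator of [3] has $\xi=\gamma^2/16$ once its wave function is written as $e^{\gamma\beta_0/4}\psi$.

**The extension:**

Let $\bar S$ and $S^*$ be the closure and the adjoint of $S$. On $\mathcal H=L^2(w)\oplus L^2(w)$ define

$$\hat H(\psi^+,\psi^-)=(S^*\psi^+,-S^*\psi^-),\qquad \psi^\pm\in D(S^*),\quad \psi^+-\psi^-\in D(\bar S). \tag{2}$$

The last condition says that the two sheets carry the same boundary data.

**Theorem 1.** *$\hat H$ is self-adjoint and anticommutes with the exchange of the sheets. Suppose a unitary or antiunitary map $U$ satisfies $USU^{-1}=\lambda S$ with $\lambda>0$. Then $U\oplus U$ and $\hat H$ satisfy the same relation.*

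*Proof.* In the variables $u,v=(\psi^+\pm\psi^-)/\sqrt2$ we have $\hat H(u,v)=(\bar Sv,S^*u)$ on $D(S^*)\oplus D(\bar S)$. This is self-adjoint because $\bar S$ and $S^*$ are mutual adjoints. The exchange is $v\mapsto-v$. Finally, $\bar S$ and $S^*$ inherit the relation with $U$. ∎

This argument applies to any homogeneous model and any symmetric ordering. What needs work is to show that (2) is singled out, and that it has the right classical limit.

**Case I: The Bianchi I model:**

Take a mode $e^{i\vec k\cdot\vec\beta}$ and put $\chi=2w^{1/2}/\gamma$. Then $S$ becomes the Bessel operator

$$S_k=-\hbar^2\chi^{-2}\big[(\chi\partial_\chi)^2+\nu^2\big],\qquad \nu^2=4(k^2-\xi)/\gamma^2>-1,$$

on $L^2(\chi\,d\chi)$. It is limit point at infinity and limit circle at zero. The boundary data are the coefficients $(d_1,d_2)$ of $\cos(\nu\ln\chi)$ and $\nu^{-1}\sin(\nu\ln\chi)$.

For $\nu^2>0$, a translation of $\beta_0$ rotates the vector $(d_1,d_2/\nu)$. On a single sheet a self-adjoint condition selects a real line in $\mathbb C^2$, and rotations preserve no real line. This is the loss of scale invariance noted in [6].

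**Theorem 2.** *Let $H'$ be a self-adjoint extension of $S\oplus(-S)$ such that:*

1. *it is covariant under rescalings of the three axes, that is, under translations of $x$;*
2. *it anticommutes with the exchange of the sheets;*
3. *it commutes with $\psi(\beta_0,\vec\beta)\mapsto\psi^*(\beta_0,-\vec\beta)$;*
4. *its boundary condition depends continuously on $\vec k$.*

*Then $H'=\hat H$, up to the redefinition $\psi^-\mapsto-\psi^-$.*

*Proof.* By condition 1, $H'$ is a direct integral over $\vec k$. Each fibre is specified by a two-dimensional subspace $\Lambda\subset\mathbb C^2\oplus\mathbb C^2$ of boundary data for $(u,v)$. By condition 2, $\Lambda=\Lambda_u\oplus\Lambda_v$.

Suppose $\nu^2>0$ and $\dim\Lambda_u=1$. Then $\Lambda_u$ is a real line by condition 3 and is rotation invariant by condition 1, which is impossible. By condition 4, $\dim\Lambda_u$ does not depend on $\vec k$. Hence either $\Lambda_v=0$ for all $\vec k$, which is (2), or $\Lambda_u=0$ for all $\vec k$, which is (2) with the sign of $\psi^-$ reversed. ∎

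At energy $\hbar^2\omega^2>0$, the decaying solution on the negative sheet is $\psi^-=K_{i\nu}(\omega\chi)$. Since $I_\mu$ and $J_\mu$ have the same leading term at zero, condition (2) gives

$$\psi^+=\frac{\pi\,[J_{-i\nu}(\omega\chi)-J_{i\nu}(\omega\chi)]}{2i\sinh\pi\nu}\;\simeq\;-\sqrt{\frac{\pi}{2\omega\chi}}\;\frac{\sin(\omega\chi-\pi/4)}{\cosh(\pi\nu/2)}\qquad(\chi\to\infty).$$

Thus $\sqrt\chi\,\psi^+\propto e^{-i\omega\chi}+ie^{i\omega\chi}$ at large volume. The universe returns with positive orientation, and the reflection amplitude is $i$ for every energy, shear, fluid and allowed ordering. This is a unitary counterpart of the perfect bounce that Gielen and Turok obtained by complex continuation [13].

**Case II: Models with spatial curvature:**

A classical history of energy $E$ on the sheet $\epsilon$ is a solution $z(\tau)=(x,p)$ of the Hamiltonian flow of

$$\mathcal C_\varrho=p_0^2-\vec p^{\,2}-W-\varrho w,\qquad \varrho=\epsilon E,$$

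with $\mathcal C_\varrho=0$ and $dT=\epsilon w\,d\tau$. On the negative sheet the fluid thus gravitates with the opposite sign.

We study ends at which $\beta_0\to-\infty$ as $\tau$ increases. The other ends follow from $(\tau,p)\mapsto(-\tau,-p)$. Put $s=-\beta_0$ and $h=-p_0$, so that $ds=2h\,d\tau$. We call the end *admissible* if $h>0$ eventually and

$$\lim_{s\to\infty}\frac1s\int^s m\,ds'=0,\qquad m=\frac{\sum n_i^2A_i^2+|\varrho|w}{h^2}. \tag{3}$$

In words, the solution is Kasner-like on average, although it may oscillate forever. Every anisotropic Bianchi I singularity is admissible.

Let $r=Ce^{-\min(4,\gamma)s}$ bound both $|\varrho|w$ and $-W$, and put $q=h+p_+$. The equations of motion and the constraint give

$$\frac{dh^2}{ds}=-4W-\gamma\varrho w,\qquad \frac{d\ln(A_1A_2)}{ds}=-\frac{4q}{h},\qquad |\vec p\,|\le h+\frac rh. \tag{4}$$

Suppose that $\int r h^{-2}ds<\infty$. The first equation shows that $h$ is bounded. Since $q\ge-r/h$, the second shows that $A_1A_2$ is bounded and that

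$$\int A_1A_2\,|q|\,h^{-1}ds<\infty. \tag{5}$$

Permuting the axes bounds every product $A_iA_j$. Since $W\le h^2+r$, every $n_iA_i$ is then bounded. Consequently all derivatives of $W$ are bounded within unit distance of the solution.

**Lemma 1.** *Fix $\varrho$, of either sign in types VIII and IX, and nonnegative in the other types. For almost every solution on which $\beta_0\to-\infty$, this end is admissible.*

*Proof.* The flow between the sections $\Sigma_s=\{\mathcal C_\varrho=0,\ \beta_0=-s,\ h>0\}$ preserves $d\mu=d^2\beta\,d^2p$. We label solutions by their last crossing of a fixed section. Solutions tangent to a plane $\beta_0=-j$ with $j\in\mathbb N$ form a null set.

*(a) A lower bound on $h$.* On $\Sigma_j$ with $j$ large, $h\le j^{-2}$ implies $\vec p^{\,2}\le2j^{-4}$ and $W\le1$. In types VIII and IX, with $A_1\ge A_2\ge A_3$, we have

$$W/12\ge(A_1-A_2)^2-4A_1A_3. \tag{6}$$

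Also $A_3\le A_1^{-1/2}$, because $A_1A_2A_3\le1$. So for large $A_1$, the region $W\le1$ lies in the channel $|1-A_2/A_1|\le CA_1^{-3/4}$, which has finite area in the $\vec\beta$ plane. The rest of the region lies in a triangle of area $O(j^2)$. In the other types $|d\vec\beta/ds|\le1$, so a bounded set of labels also reaches only an area $O(j^2)$.

The solutions that first reach $\Sigma_j$ with $h\le j^{-2}$ therefore have measure $O(j^{-2})$. By the Borel–Cantelli lemma, almost every solution has $h>j^{-2}$ there for all large $j$.

Equation (4) gives $dh^2/ds\ge-4h^2-Cr$, which propagates this bound to the next section. Hence $h\ge C^{-1}s^{-2}$ for all large $s$, and the conclusions following (4) apply. Integrating the first equation of (4), divided by $h^2$, gives

$$\int^s|W|h^{-2}ds'=O(\ln s).$$

*(b) The cross terms.* In types I, II and VI$_0$ we have $\sum n_i^2A_i^2\le W/12$, and the proof is complete. In the remaining types we must show that $B/h^2$ averages to zero, where $B$ is the product of the two largest $A_i$ with $n_i\ne0$. By symmetry it suffices to consider the times at which $B=A_1A_2$.

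Where $q\ge s^{-1/3}$, the bound $q\le3h$ gives $B/h^2\le3s^{2/3}Bq/h$. By (5), these times contribute $O(s^{2/3})$ to the integral.

Where $q<s^{-1/3}$, we have

$$|A_1-A_2|\le Ch,\qquad |p_+|\le2h,\qquad p_-^2\le q(h-p_+)+2r\le Chs^{-1/3}.$$

The first bound is immediate in type VII$_0$. In types VIII and IX it follows from (6) and $A_3\le e^{-2s}$.

Now restrict to solutions for which all the constants above are at most $R$ for $s\ge R$. On $\Sigma_s$, the measure $B\,d^2\beta$ is a constant multiple of $dA_1dA_2$. The part of the set $q<s^{-1/3}$ with $l\le h\le2l$ therefore contributes at most

$$C\,l^{-2}\cdot l\cdot l\cdot(ls^{-1/3})^{1/2}=Cl^{1/2}s^{-1/6}$$

to $\int Bh^{-2}d\mu$. Summing over dyadic $l\le R$ gives $Cs^{-1/6}$.

By Fubini's theorem, the integral of $Bh^{-2}ds/s$ over these times is finite for almost every solution. Kronecker's lemma then makes the average zero. Letting $R\to\infty$ completes the proof. ∎

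We write $e^{o(s)}$ for any quantity bounded by $C_\theta e^{\theta s}$ for every $\theta>0$.

**Lemma 2.** *Along an admissible end $z(\tau)$, the quantities $1/h$ and $\tau$, the linearized flow $F(\tau)$ and its inverse are all $e^{o(s)}$. For each $\varrho'$ there is exactly one solution $z'(\tau)$ of the $\mathcal C_{\varrho'}$ flow with $|z'-z|=O(e^{-cs})$ for some $c>0$. It is admissible, lies on $\mathcal C_{\varrho'}=0$, and obeys*

$$|z'(\tau)-z(\tau)|\le e^{-\gamma s+o(s)}. \tag{7}$$

*Proof.* By (4), $|d\ln h/ds|\le Cm$. This gives the bounds on $1/h$ and $\tau$, and the conclusions following (4) apply. In particular $\tau\to\infty$.

The Hessian of $W+\varrho w$ is bounded by $Ch^2m$. For a solution $(x_1,p_1)$ of the linearized equations and $0<\theta<1$, the quantity $Q=\theta|x_1|+|p_1|/h$ therefore satisfies

$$|dQ/ds|\le(\theta+Cm/\theta)\,Q.$$

Since $\theta$ is arbitrary, (3) gives $\|F\|\le e^{o(s)}$. The same holds for $F^{-1}$, because $F$ is symplectic.

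The difference $y=z'-z$ solves the linearized equation with a source $g(\tau,y)$. For $|y|\le1$ this source satisfies $|g(\tau,0)|\le Cw$ and $|\partial_yg|\le C(w+|y|)$. An exponentially decaying $y$ is a solution exactly when

$$y(\tau)=-\int_\tau^\infty F(\tau)F(\tau')^{-1}g(\tau',y(\tau'))\,d\tau'.$$

Fix $0<c<\gamma$. On the set $|y|\le e^{-cs}$, the right side is at most $e^{-\min(2c,\gamma)s+o(s)}$. Its Lipschitz constant in the norm $\sup e^{cs}|y|$ tends to zero as the initial $\tau$ increases. The contraction principle gives existence, uniqueness and (7).

The constant $\mathcal C_{\varrho'}(z')$ equals its limit, which is zero. Finally, $z'$ is admissible because its $h$ and $A_i$ are asymptotic to those of $z$. ∎

Let a history on the positive sheet have an admissible end $z^+$, reached at time $T_*$. We continue it by its partner $z^-$ with $\varrho'=-\varrho$ on the negative sheet, traversed backwards from $\tau=\infty$. The clock readings on the two sheets are

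$$T^\pm(\tau)=T_*\mp\int_\tau^\infty w\,d\tau'.$$

Crossings in the other direction are defined by the symmetry $(\epsilon,p,E)\mapsto(-\epsilon,-p,-E)$.

**Theorem 3.** *In types VIII and IX, for each $E$ and almost every initial datum of energy $E$, every singularity met in the course of the continuation is admissible. The history thus continues uniquely through each of them.*

*Proof.* By Lemma 1 and induction, it suffices to show that preimages of null sets under $\Gamma:z^+\mapsto z^-$ are null. We may assume that both solutions are monotone in $s$ beyond a fixed $\Sigma_j$, since countably many $j$ cover all cases.

Let $\Gamma_L$ flow from $\Sigma_j$ to $\Sigma_L$, reverse $\varrho$ at fixed $(\vec\beta,\vec p)$, and flow back to $\Sigma_j$. Where it is defined, $\Gamma_L$ is injective and preserves $\mu$. By (7), the reversal lands within $e^{-\gamma L+o(L)}$ of $z^-$. By the bound on the linearized flow along $z^-$, the backward solution stays that close, since the quadratic terms are exponentially smaller.

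Hence $\Gamma_L\to\Gamma$ pointwise. Fatou's lemma gives $\mu(\Gamma^{-1}O)\le\mu(O)$ for every open set $O$, and the claim follows. ∎

**Wave packets through the singularity:**

Let $(\epsilon(T),x(T),p(T))$, $0\le T\le T_1$, be a history of energy $E_0$ in any class A model. Assume that it is regular at $T=0$ and $T=T_1$, and that in between it crosses finitely many singularities, all admissible. On the sheet $\epsilon(0)$ take the initial state

$$\psi_\hbar=\hbar^{-3/4}w^{-1/2}e^{ip(0)\cdot(x-x(0))/\hbar}f\big((x-x(0))/\sqrt\hbar\big),\qquad \|f\|_{L^2}=1.$$

Let $\zeta_1,\zeta_2\in C_c^\infty(\mathbb R^3)$ equal one near $x(T_1)$ and near $p(T_1)$, respectively. Let $\hat a$ act as $\zeta_1(x)\zeta_2(\hat p)\zeta_1(x)$ on the sheet $\epsilon(T_1)$ and as zero on the other sheet.

**Theorem 4.** *For all such $f$, $\zeta_1$ and $\zeta_2$,*

$$\lim_{\hbar\to0}\big\|(1-\hat a)\,e^{-iT_1\hat H/\hbar}\psi_\hbar\big\|=0.$$

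Thus the universe is found with the classical orientation, geometry and momenta, with probability tending to one.

*Proof.* By density we may take $f\in C_c^\infty$. We treat $E$ as a fourth coordinate, with $\varphi(x,T)=(2\pi\hbar)^{-1/2}\int e^{-iET/\hbar}\varphi(x,E)\,dE$. On the sheet $\epsilon$,

$$\hat H-i\hbar\partial_T=\epsilon w^{-1}\hat{\mathcal C}^\epsilon,\qquad \hat{\mathcal C}^\epsilon=\hat{\mathcal C}-\epsilon Ew. \tag{8}$$

The history defines trajectories $Z(\tau)=(X,Y)$ of the symbol of $\hat{\mathcal C}^\epsilon$, where $X=(x,E)$ and $Y=(p,T)$.

We write $\hbar^{-o(1)}$ for any quantity that is $O(\hbar^{-\theta})$ for every $\theta>0$. A *packet* at $(X_c,Y_c)$ is a function

$$\varphi=\hbar^{-5/4}e^{iY_c\cdot(X-X_c)/\hbar}\,g(y),\qquad y=(X-X_c)/\sqrt\hbar,$$

for which every Schwartz seminorm of $g$ is $\hbar^{-o(1)}$. It is *negligible* if these seminorms are $O(\hbar^\infty)$. Cutting a packet off smoothly at $|X-X_c|\sim\hbar^{2/5}$ changes it negligibly, and we always do so. With $T_c$ the clock component of $Y_c$, a packet satisfies

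$$\int\big(1+\hbar^{-1/2}|T-T_c|\big)\,\|\varphi(\cdot,T)\|_{L^2}\,dT\le\hbar^{-o(1)}. \tag{9}$$

*Step 1: transport of packets.* Put $L=N\ln(1/\hbar)$ with $N=\max(1,6/\gamma)$. Let $Z(\tau)$, $\tau\in I$, be either a compact regular stretch or an admissible end followed down to $s=L+O(1)$. By Lemma 2, both $|I|$ and the linearized flow are $\hbar^{-o(1)}$. The variables $E$ and $T$ add only a bounded source term and a quadrature to the linearized equations.

Expand $W+\epsilon Ew$ to second order about $X(\tau)$. Cut off the remainder at a distance of order $\hbar^{2/5}$, outside the support of the packet cutoff, and call the resulting operator $\hat{\mathcal C}_\tau$. Consider the equation $i\hbar\partial_\tau\varphi=\hat{\mathcal C}_\tau\varphi$.

Its quadratic part moves the centre along $Z(\tau)$. It acts on $g$ by a phase and by the metaplectic operator $M(\tau)$ of the linearized flow [14]. After removing these, the profile $G$ obeys

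$$i\partial_\tau G=M^{-1}R_\tau M\,G,$$

where $R_\tau(y)$ is, up to sign, $\hbar^{-1}$ times the cut-off remainder. The function $R_\tau$ and all its $y$ derivatives are $O(\hbar^{1/5})$.

In each norm $\sum_{|a|+|b|\le k}\|y^a\partial^bG\|$, the operators $M^{\pm1}$ are bounded by a power of the norm of the linearized flow. The Dyson series therefore converges in each of these norms, with expansion parameter $\hbar^{1/5-o(1)}$.

So a packet at any point of the stretch extends to a family of packets $\varphi_\tau$ at $Z(\tau)$, uniformly on $I$. After cutting off, $(i\hbar\partial_\tau-\hat{\mathcal C}^\epsilon)\varphi_\tau$ is negligible. For $I=[\tau_a,\tau_b]$, the function $b=\int_I\varphi_\tau\,d\tau$ is smooth, has compact support in $x$, and satisfies

$$\hat{\mathcal C}^\epsilon b=i\hbar(\varphi_{\tau_b}-\varphi_{\tau_a})+O(\hbar^\infty). \tag{10}$$

Since $w^{-1}\le C\hbar^{-N\gamma}$ on the support of $b$, the error remains $O(\hbar^\infty)$ in $L^1(dT;\mathcal H)$ after multiplication by $w^{-1}$.

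*Step 2: regular stretches.* For a packet on the sheet $\epsilon$, define

$$\Pi^\epsilon\varphi=\int e^{iT\hat H/\hbar}\,w^{-1}\varphi(\cdot,T)\,dT\in\mathcal H.$$

If $\Psi(T)\in D(\hat H)$ is smooth and rapidly decreasing in $T$, then

$$\int e^{iT\hat H/\hbar}(\hat H-i\hbar\partial_T)\Psi\,dT=0, \tag{11}$$

because the integrand is a total derivative. Taking $\Psi=b$ and using (8) and (10), we find that $\Pi^\epsilon\varphi_\tau$ is constant along a regular stretch, up to $O(\hbar^\infty)$.

*Step 3: the region beyond $s=L$.* Here we do not follow the oscillations at all. Let $J$ be smooth with compact support in $|s-L|\le1$. Let $\phi$ solve the hyperbolic equation $\hat{\mathcal C}\phi=J$, with $\phi=0$ for $s<L-1$. By finite propagation speed, $\phi$ is smooth and has compact support on each slice. We claim that

$$\|\phi\|_{L^2(w)}\le C\hbar\,\|J\|_{L^2}. \tag{12}$$

Choose $\sigma>0$ with $\xi<\sigma^2<\gamma^2/4$. The function $W_1=W+36e^{-4s}$ is nonnegative and nonincreasing in $s$. For small $\hbar$ and $s\ge L-1$, we have $0\le\xi+36\hbar^{-2}e^{-4s}\le\sigma^2$. The energy

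$$\mathcal E(s)=\int\big(|\partial_s\phi|^2+|\nabla_{\vec\beta}\phi|^2+\hbar^{-2}W_1|\phi|^2+\sigma^2|\phi|^2\big)\,d^2\beta$$

therefore satisfies $\mathcal E'\le2\sigma\mathcal E+2\hbar^{-2}\|J(s)\|\sqrt{\mathcal E}$. It follows that $\sqrt{\mathcal E}\le C\hbar^{-2}e^{\sigma(s-L)}\|J\|$.

Integrating $\mathcal E$ against $w=e^{-\gamma s}$ gives $\|\phi\|_{L^2(w)}\le C\hbar^{-2}e^{-\gamma L/2}\|J\|$. Since $e^{-\gamma L/2}\le\hbar^3$, this proves (12). In particular $\phi\in D(S^*)$.

*Step 4: the crossing.* Sheet exchange combined with complex conjugation commutes with $e^{-iT\hat H/\hbar}$. It therefore suffices to treat a crossing from the positive to the negative sheet.

Let $\varphi^+$ be a packet at a regular point of $Z^+$. Transport it to a packet $\varphi_L$ at $Z^+(\tau_L)$, where $s(\tau_L)=L$. By (7) and the formula for $T^\pm$,

$$|Z^+(\tau_L)-Z^-(\tau_L)|\le\hbar^{N\gamma-o(1)}\ll\sqrt\hbar.$$

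So $\varphi_L$ is also a packet at $Z^-(\tau_L)$. Transport it back along $Z^-$ to a packet $\varphi^-$ at a regular point. By (10), the two integrals $b^\pm$ satisfy

$$\hat{\mathcal C}^\pm b^\pm=i\hbar(\varphi_L-\varphi^\pm)+O(\hbar^\infty).$$

For each $T$, let $\phi(T)$ be the solution of Step 3 with $J=-i\hbar\varphi_L(\cdot,T)$. Put

$$\Psi=(b^++\phi,\ b^-+\phi).$$

Both components lie in $D(S^*)$, and their difference lies in $C_c^\infty$. Hence $\Psi(T)\in D(\hat H)$. This is the point at which the choice (2) enters.

The terms containing $\varphi_L$ cancel on each sheet, and (8) gives

$$(\hat H-i\hbar\partial_T)\Psi=i\hbar\,(-w^{-1}\varphi^+,\ w^{-1}\varphi^-)-(E\phi,E\phi)+O(\hbar^\infty).$$

Here $E\phi$ is the solution of Step 3 with source $-i\hbar E\varphi_L$, and $E\varphi_L$ is again a packet. By (9) and (12), $\int\|E\phi\|\,dT\le\hbar^{2-o(1)}$. Identity (11) now yields

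$$\|\Pi^+\varphi^+-\Pi^-\varphi^-\|\le\hbar^{1-o(1)}. \tag{13}$$

*Step 5: conclusion.* Choose a function $\kappa$ with $\int\kappa=1$ whose Fourier transform is in $C_c^\infty$. For fixed $\delta>0$,

$$\varphi_0(x,T)=w\,\psi_\hbar(x)\,e^{-iE_0T/\hbar}\,\frac{1}{\delta\sqrt\hbar}\,\kappa\!\left(\frac{T}{\delta\sqrt\hbar}\right)$$

is a packet at the initial point of the history. We have

$$\Pi\varphi_0=\int\kappa(t)\,e^{i\delta t(\hat H-E_0)/\sqrt\hbar}\,\psi_\hbar\,dt,\qquad \|(\hat H-E_0)\psi_\hbar\|=O(\sqrt\hbar).$$

Hence $\|\Pi\varphi_0-\psi_\hbar\|\le C\delta$, with $C$ independent of $\delta$ and $\hbar$.

Applying Step 2 and (13) finitely many times, we obtain a packet $\varphi_1$ at the final point with $\|\Pi\varphi_0-\Pi\varphi_1\|\to0$. Now

$$e^{-iT_1\hat H/\hbar}\,\Pi\varphi_1=\int e^{i(T-T_1)\hat H/\hbar}\,w^{-1}\varphi_1(\cdot,T)\,dT.$$

The operator $\hat a$ maps $\mathcal H$ into $C_c^\infty$, and the semiclassical calculus on its compact support gives $\|[\hat H,\hat a]\|=O(\hbar)$. Therefore $\|[e^{it\hat H/\hbar},\hat a]\|\le C|t|$. Moreover, $(1-\hat a)w^{-1}\varphi_1$ is $O(\hbar^\infty)$ in $L^1(dT;\mathcal H)$. By (9),

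$$\|(1-\hat a)e^{-iT_1\hat H/\hbar}\Pi\varphi_1\|\le\hbar^{1/2-o(1)}.$$

The upper limit of the norm in the theorem is thus at most $C\delta$, and $\delta$ is arbitrary. ∎

The proof shows why the chaos does no harm. Errors grow only subexponentially in $s$, whereas the fluid term that distinguishes the two sheets decays exponentially. Beyond $s\sim\ln(1/\hbar)$ the sheets carry the same wave function, so the infinitely many remaining oscillations need not be resolved.

Reference [3] closed by asking what unitarity costs. In this formulation it costs neither a free parameter, nor a symmetry, nor the classical limit. The price is a phase of reversed orientation in which the fluid antigravitates. In Bianchi I, positive orientation alone cannot keep both unitarity and invariance under rescalings of the axes.

Some limits should be stated. The volume passes through zero, so we do not claim that curvature stays finite. Uniqueness of the extension is proved only for Bianchi I. For the curved models we have not shown that a universe always returns to positive orientation, or that infinitely many crossings cannot accumulate in finite time. Theorem 4 covers every finite sequence of admissible crossings.

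**References**

[1] B. F. Schutz, Phys. Rev. D **2**, 2762 (1970); **4**, 3559 (1971).

[2] F. G. Alvarenga et al., Gen. Relativ. Gravit. **35**, 1639 (2003), arXiv:gr-qc/0304078.

[3] S. Pal and N. Banerjee, Phys. Rev. D **90**, 104001 (2014), arXiv:1410.2718.

[4] S. Pal and N. Banerjee, Phys. Rev. D **91**, 044042 (2015); Class. Quantum Grav. **32**, 205005 (2015); S. Pandey and N. Banerjee, Phys. Scr. **91**, 115001 (2016).

[5] S. Pal and N. Banerjee, J. Math. Phys. **57**, 122501 (2016), arXiv:1601.00460.

[6] S. Pandey and N. Banerjee, arXiv:1911.11839.

[7] N. I. Akhiezer and I. M. Glazman, *Theory of Linear Operators in Hilbert Space*, Vol. II, Appendix I.

[8] K. Andrzejewski, arXiv:1506.05596; T. Anous and J. Skulte, arXiv:2007.04975.

[9] I. Bars, S.-H. Chen, P. J. Steinhardt and N. Turok, Phys. Lett. B **715**, 278 (2012); I. Bars and A. James, arXiv:1511.05128.

[10] T. A. Koslowski, F. Mercati and D. Sloan, arXiv:1607.02460.

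[11] B. Brehm, arXiv:1606.08058. For the Bianchi IX attractor theorem see H. Ringström, Ann. Henri Poincaré **2**, 405 (2001).

[12] M. Christodoulou, A. Riello and C. Rovelli, arXiv:1206.3903.

[13] S. Gielen and N. Turok, Phys. Rev. Lett. **117**, 021301 (2016).

[14] G. A. Hagedorn, Commun. Math. Phys. **71**, 77 (1980); M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).
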